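\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The homology of cyclic Alexander quandles.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We determine the integral rack and quandle homology, in all degrees,
of every Alexander quandle on a finite cyclic group.
The quandle need not be connected,
and there is no condition on the order of its automorphism.

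These quandles include all dihedral quandles,
whose cocycles are used to refine the Fox colorings of knots and links.
Clauwens \cite{clauwens} treated the dihedral quandles of odd prime order,
and Nosaka \cite{nosaka2} recently reached those of odd order.
The even orders are the subject of a conjecture of Niebrzydowski and Przytycki \cite{np},
which we settle.

\section{Introduction.}

\subsection{Definitions and examples.}

\begin{definition}
Let $M$ be an abelian group with an automorphism $T$.
The \emph{Alexander quandle} $Alex(M,T)$ is the set $M$ with the operation $a*b=Ta+(1-T)b$.
\end{definition}

Throughout, $M=\ZZ/n$ and $X=Alex(M,T)$, where $T$ is an integer prime to $n$. We put
\[
m=\gcd(n,T-1),\qquad k=n/m .
\]
The orbits of $X$ are the $m$ cosets of the subgroup $N=(1-T)M$, which has order $k$.
\begin{itemize}
\item $X$ is \emph{connected} if $m=1$.
\item A connected $X$ is \emph{regular} if the order of $T$ modulo $n$ is prime to $n$.
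\item For $T=-1$ we get the \emph{dihedral quandle} $R_n$.
It has two orbits if $n$ is even.
\end{itemize}

\subsection{Rack and quandle homology.}

The rack complex $C^R(X)$ has the set $X^i$ as a basis in degree $i\geq0$. Its boundary is
\begin{equation*}
\begin{split}
\partial(x_1,\dots,x_i)=\sum_{l}(-1)^l\bigl[&(x_1,\dots,x_{l-1},x_{l+1},\dots,x_i)\\
&-(x_1*x_l,\dots,x_{l-1}*x_l,x_{l+1},\dots,x_i)\bigr].
\end{split}
\end{equation*}
The tuples with two equal neighbours span a subcomplex $C^D(X)$.
The quotient is the quandle complex $C^Q(X)$.

We work at one prime $p$ at a time.
Let $v$ be the $p$-adic valuation and let $\Lambda=\ZZ_{(p)}$.
A nonnegatively graded complex $C$ of finitely generated free $\Lambda$-modules
is a direct sum of \emph{elementary} complexes $\Lambda$ and $p^r\colon\Lambda\to\Lambda$.

\begin{definition}
For $j\geq1$ let $\beta_j(C)$ be the power series in which the coefficient of $t^i$
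is the number of summands $\ZZ/p^j$ in $H_i(C/p^jC)$.
\end{definition}

This is the Poincar\'e series of the $j$-th page of the Bockstein spectral sequence.
It is additive on direct sums and multiplicative on tensor products.
It is also unchanged when $C$ is replaced by the dual cochain complex.
The series $\beta_j$ determine the homology.
Their limit is the series of ranks, and
\begin{equation}\label{count}
\sum_i\#\{\text{summands }\ZZ/p^j\text{ of }H_i(C)\}\,t^i=\frac{\beta_j(C)-\beta_{j+1}(C)}{1+t}.
\end{equation}
We write $\beta_j^R$ and $\beta_j^Q$ for the series of $C^R(X)\otimes\Lambda$ and $C^Q(X)\otimes\Lambda$.

\subsection{Known facts.}

\begin{itemize}
\item
The ranks were found in \cite{eg} and \cite{ln}.
In \cite{ln} it is also shown that $C^R\cong C^Q\oplus C^D$.
By \cite{pp} the rack homology is determined by the quandle homology.
\item
In \cite{clauwens} the homology of $R_p$ is computed for odd primes $p$,
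together with its algebra structure.
In \cite{nosaka1} the quandle homology is computed for Alexander quandles of prime order.
\item
The closest earlier work is \cite{nosaka2}.
It constructs a loop space model for connected quandles
and uses it to compute the quandle homology of $X$ when $X$ is connected and regular.
This includes $R_n$ for odd $n$, a case which is there also credited to Ishikawa.
\item
For a finite connected quandle the torsion is annihilated
by the order of the inner automorphism group \cite{sf}.
For a finite quasigroup quandle it is annihilated by the order of the quandle \cite{py1}.
\item
In \cite{np} it is conjectured that $k$ annihilates the torsion for $R_{2k}$
unless $k=2^r$ with $r>1$,
and that in the excluded case the exponent is exactly $2k$.
Partial results, including the case of odd $k$, are in \cite{py2} and \cite{yang}.
\end{itemize}

\subsection{A sketch of the new results.}

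Put $e=v(k)$ and $f=v(m)$.
For $1\leq j\leq e$ let $o_j$ be the multiplicative order of $T$ modulo $p^j$, and put
\[
G_j=
\begin{cases}
\dfrac{t}{1-t}&\text{if }j\leq 2f,\\[2ex]
t+\dfrac{(1+t)(1+t^2)\,t^{2c-2}}{1-t^{2c}}&\text{if }j>2f,\text{ where }c=o_{j-f}.
\end{cases}
\]
Define
\begin{align}
F_j&=\frac{1+t^{2o_j-1}}{(1-t^{2o_j})(1-G_j)}\qquad(1\leq j\leq e),\label{low}\\
F_{e+1}&=\frac1{1-t}\prod_{\max(f,e-f)<i\leq e}\frac{1+t^{2o_i-1}}{1-t^{2o_i-2}},
\qquad F_j=\frac1{1-t}\quad(j\geq e+2).\label{high}
\end{align}

\begin{theorem}\label{main}
For all $n$ and $T$, all primes $p$ and all $j\geq1$,
\[
\beta_j^Q=\frac{1+2tF_j}{1-(m-2)tF_j},\qquad
\beta_j^R=\frac{1+2tF_j}{1-(m-2)tF_j-mt^2F_j}.
\]
\end{theorem}

By (\ref{count}) this gives every integral rack and quandle homology group of $X$.
In the connected regular case $f=0$ and $o_1=\dots=o_e$,
and we recover Theorem A of \cite{nosaka2}.
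In general, cyclic summands of several different $p$-power orders occur.
The exponent of the torsion turns out to be
\begin{equation}\label{expo}
k\prod_{p\,:\;0<v_p(m)<v_p(k)}p .
\end{equation}
For $R_{2k}$ this is $2k$ if $4$ divides $k$, and $k$ otherwise.

The theorem describes the additive structure.
We do not determine the cup product, and we do not treat noncyclic $M$.

\subsection{Organization.}

In \S2 we identify the quandle complex with a differential graded algebra.
In \S3 we replace that algebra by a free one and construct a twisting element.
This element has denominators.
In \S4 they are absorbed into a ring of Gaussian divided powers,
which leads to a small explicit complex.
In \S5 we compute the homology of that complex.
In \S6 we deduce Theorem~\ref{main} and turn to the dihedral quandles.

\section{The quandle complex as an algebra.}

\subsection{Twisted differential forms.}

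A \emph{chain algebra} will be a nonnegatively graded differential algebra $B$ over $\ZZ$ or $\Lambda$
such that $\overline B=B/(\text{scalars})$ is a free module.
Let $B\langle x\rangle$ denote the result of adjoining a free noncommuting generator $x$
whose boundary is a given cycle of $B$.
Filtering by the number of letters $x$ shows that this operation preserves quasi-isomorphisms.
If $x$ is a cycle of degree $1$, then $B\langle x\rangle=\bigoplus_iB\otimes(xB)^{\otimes i}$ as a complex.
For $B$ of finite type with $\beta_j(B)(0)=1$ this gives
\begin{equation}\label{freecycle}
\beta_j(B\langle x\rangle)^{-1}=\beta_j(B)^{-1}-t .
\end{equation}

The next definition is a twisted version of noncommutative differential forms \cite{cq}.
For free algebras it is obtained from the cylinder of Baues and Lemaire \cite{bl}.

\begin{definition}
Let $B$ be a chain algebra with an endomorphism $\psi$.
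The algebra $\CC(B)$ is generated by $B$ and by symbols $b'$ of degree $|b|+1$,
linear in $b\in B$, with
\begin{equation}\label{prime}
(bc)'=b'\psi(c)+(-1)^{|b|}bc',\qquad d(b')=b-\psi(b)-(db)'.
\end{equation}
\end{definition}

The second formula is compatible with the first and gives $d^2=0$.
If $B$ is free as a graded algebra on generators $y$,
then $\CC(B)$ is free on the $y$ and the $y'$.

\begin{proposition}\label{forms}
The products $b_1'\cdots b_i'\,b$ identify $\CC(B)$ with $\bigoplus_{i\geq0}\overline B^{\otimes i}\otimes B$.
A quasi-isomorphism commuting with $\psi$ induces a quasi-isomorphism on $\CC$.
\end{proposition}

\begin{proof}
$\CC(B)$ is the tensor algebra over $B$ of the bimodule $\Omega$ generated by the $b'$.
By (\ref{prime}) this bimodule is spanned by the elements $b'c$, and $1'=0$.
Let $B\xi B$ be the free bimodule on an element $\xi$ of degree $1$.
Sending $b'$ to $(-1)^{|b|}b\xi-\xi\psi(b)$ defines a map $\Omega\to B\xi B$.
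Reducing modulo $\xi B$ shows that $\Omega\cong\overline B\otimes B$.
It also shows that this map identifies $\Omega$ with the kernel of
$b\xi c\mapsto(-1)^{|b|}\psi(b)c$.
The first statement follows.
For the second, filter by $i$.
\end{proof}

\subsection{The comparison with quandle chains.}

Write $[a]$ for the basis elements of the group ring $\ZZ M$, and put $\psi[a]=[Ta]$.
The next proof uses the operators of \cite{np}
and the difference coordinates of Mochizuki \cite{mochizuki}.

\begin{proposition}\label{quandle}
There is an isomorphism of complexes $\CC(\ZZ M)_i\cong C^Q_{i+1}(X)$, $i\geq0$.
\end{proposition}

\begin{proof}
Give a tuple $w$ of length $i+1$ the degree $i$.
Define right operators on quandle chains by
\[
w[a]=w+a,\qquad w\zeta=Tw,\qquad w\xi=(w,0),
\]
where translation and multiplication act on all entries.
The first two are chain maps.
Moreover $[a]\zeta=\zeta[Ta]$ and $\xi^2=0$, and
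\[
\partial(w\xi)=(\partial w)\xi+(-1)^iw(1-\zeta).
\]
Hence the operators $[a]'=[a]\xi-\xi[Ta]$ satisfy (\ref{prime}).
They make the shifted quandle complex a differential right $\CC(\ZZ M)$-module.
Since $(0)\xi=0$ and $\xi^2=0$, we have
\[
(0)\,[a_1]'\cdots[a_i]'[a]=(a_1+\dots+a_i+a,\ \dots,\ a_i+a,\ a).
\]
When all $a_l$ are nonzero, the right side runs once through the nondegenerate tuples.
\end{proof}

\subsection{Separating the orbits.}

Let $g=[1-T]$, a generator of $N$. Put
\[
\CA=\CC(\ZZ N)\langle x\rangle,\qquad dx=g-1 .
\]
The series $F_j$ will turn out to be those of $\CA\otimes\Lambda$.
For the moment we write $\Pi_j=\beta_j(\CA\otimes\Lambda)$.

\begin{proposition}\label{orbits}
$\beta^Q_j=1+mt\,\Pi_j/(1-(m-2)t\,\Pi_j)$.
\end{proposition}

\begin{proof}
Grade $\CC(\ZZ M)$ by $M/N$, giving $[a]$ and $[a]'$ the class of $a$.
The differential respects this grading.
The units $[a]$ identify all $m$ components with the neutral one, which we call $\CA_0$.
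They also show that $\CA_0$ is the tensor algebra over $\ZZ N$ of the neutral component of $\Omega$.

Take $B=\ZZ M$ in the proof of Proposition~\ref{forms}.
The neutral component of $B\xi B$ is the free $\ZZ N$-bimodule on the elements $[a]\xi[-Ta]$ with $0\leq a<m$.
So it is also free on $\xi$ and the elements
\[
x_a=[a]\xi[-Ta]-\xi=[a]'[-Ta],\qquad 0<a<m .
\]
The $x_a$ lie in $\Omega$. Therefore
\[
\CA_0=\CC(\ZZ N)\langle x_1,\dots,x_{m-1}\rangle,\qquad dx_a=g^a-1 .
\]

If $m\geq2$, replace $x_a$ by the cycle $x_a-(1+g+\dots+g^{a-1})x_1$ for $a\geq2$.
Then $\CA_0$ arises from $\CA$ by adjoining $m-2$ cycles of degree $1$.
If $m=1$, then $\CA$ arises from $\CA_0$ by adjoining the cycle $x-[1]'[-T]$.
In both cases (\ref{freecycle}) gives
$\beta_j(\CA_0\otimes\Lambda)^{-1}=\Pi_j^{-1}-(m-2)t$.
Now apply Proposition~\ref{quandle} and add the term of degree zero.
\end{proof}

\section{A free model.}

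From now on the ground ring is $\Lambda$.
After adding a multiple of $n$ to $T$, we may assume that $T>1$ and that $p$ does not divide $T$.

\subsection{Resolving the group ring.}

Put $P(z)=(1+z)^k-1$.
Let $D=\Lambda[z,\epsilon]/(\epsilon^2)$, with $|z|=0$, $|\epsilon|=1$ and $d\epsilon=P(z)$.
The map $D\to\Lambda N$ given by $z\mapsto g-1$ is a quasi-isomorphism.
It commutes with $\psi$ if we put
\[
\psi(z)=(1+z)^T-1,\qquad \psi(\epsilon)=h\epsilon,\qquad
h=\frac{(1+P(z))^T-1}{P(z)}\in\Lambda[z].
\]

Let $B$ be the free algebra on generators $\epsilon_w$ of degree $2w-1$
and $z_w$ of degree $2w-2$, for $w\geq1$.
With a central variable $u$ of degree $-2$, put
$E=\sum u^w\epsilon_w$ and $Z=\sum u^{w-1}z_w$.
Define the differential by
\begin{equation}\label{resolution}
dE=uP(Z)-E^2,\qquad dZ=ZE-EZ .
\end{equation}
Then $dP(Z)=P(Z)E-EP(Z)$, and $d^2=0$ follows.
Define $\pi\colon B\to D$ by $\pi E=u\epsilon$ and $\pi Z=z$, and let $\nn$ be its kernel.

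Give $\epsilon_w$ and $z_w$ the \emph{weight} $w$, and give $\epsilon$ and $z$ the weight $1$.
Let $W^w$ be the span of the monomials of weight at least $w$.
This is a decreasing filtration by subcomplexes.
Passing to the associated graded complex replaces $P(z)$ by $kz$.
The map $\pi$ is surjective and homogeneous for the weight.

\begin{proposition}\label{lift}
The map $\pi$ is a quasi-isomorphism, and every $W^w\nn$ is acyclic.
The endomorphism $\psi$ lifts to $B$ in such a way that
$\psi(y)\equiv T^wy$ modulo $W^{w+1}$ for all $y\in W^w$.
\end{proposition}

\begin{proof}
Use the increasing filtration in which $\epsilon_w$ has level $w$ and $z_w$ has level $w-1$.
In $D$, give $\epsilon$ level $1$ and $z$ level $0$.
Passing to the associated graded complexes deletes the terms $P(Z)$ and $P(z)$.
What remains of $B$ is the cobar construction dual to a polynomial algebra on one generator
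tensored with an exterior algebra on one generator.
What remains of $\pi$ is the standard Koszul quasi-isomorphism \cite{priddy}.
So $\nn$ is acyclic.
The same argument applies with $kz$ in place of $P(z)$, so each $W^w\nn/W^{w+1}\nn$ is acyclic.
By induction so is each $W^w\nn$.

We define $\psi$ on generators by induction on the degree.
For a generator $y$ of weight $w$, choose $y_0\in T^wy+W^{w+1}$ with $\pi y_0=\psi\pi y$.
Then $\psi(dy)-dy_0$ is a cycle in $W^{w+1}\nn$.
It therefore equals $dy_1$ for some $y_1\in W^{w+1}\nn$.
Put $\psi(y)=y_0+y_1$.
\end{proof}

We extend the weight to $\CC(B)$ by giving $y'$ the weight of $y$ for each generator $y$.
The filtration $W$ is preserved by $d$ and by the operation $b\mapsto b'$.
Let
\[
A=\CC(B)/(z_1).
\]

\begin{proposition}\label{model}
$A$ is quasi-isomorphic to $\CA\otimes\Lambda$.
It has finite rank in each degree,
and the weight of each monomial of $A$ is at most its degree.
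\end{proposition}

\begin{proof}
Adjoin $x$ to $\CC(B)$ with $dx=z_1$.
By Propositions~\ref{forms} and~\ref{lift},
the map $\CC(B)\langle x\rangle\to\CA\otimes\Lambda$ is a quasi-isomorphism.
The free algebra on $z_1$ and $x$ maps quasi-isomorphically to $\Lambda$.
Adjoining the other generators in order of degree shows that
$\CC(B)\langle x\rangle\to A$ is a quasi-isomorphism as well.

The algebra $A$ is free on the $\epsilon_w,\epsilon_w',z_w'$ with $w\geq1$ and the $z_w$ with $w\geq2$.
Their degrees are $2w-1$, $2w$, $2w-1$ and $2w-2$, and these are at least $w$.
\end{proof}

\subsection{A twisting element with denominators.}

Let $S=\QQ[u,\theta]/(\theta^2)$, with $|\theta|=-1$ and $d\theta=ku$.
Give $u$ and $\theta$ the weight $1$.
Let $\sigma$ be the automorphism of $S$ which multiplies weight $w$ by $T^w$.
Tensor products carry the usual signs.
The symbol $\hot$ allows formal series in the weight of the first factor.

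To control the denominators put
\[
\lambda(s)=\min\bigl(e,\lfloor s/(p-1)\rfloor\bigr),\qquad
I^w=\sum_{s\geq0}p^{-\lambda(s)}W^{w+s}.
\]
Let $I^w_+$ be the same sum taken over $s\geq1$.
For each of the algebras $D$, $B$, $\CC(B)$ and $A$ define
\[
L=\prod_{w\geq1}\bigl(u^wW^w\oplus\theta u^{w-1}I^w\bigr),\qquad
L_+=\prod_{w\geq1}\bigl(u^wW^{w+1}\oplus\theta u^{w-1}I^w_+\bigr).
\]
Since $\theta^2=0$ and $kI^w\subseteq W^w$, the group $L$ is closed under products and under $d$.
Likewise $L_+$ is a differential ideal in $L$.

\begin{proposition}\label{gauge}
There are $\omega\in L(B)$ of degree $-1$ and $H\in1+L(\CC(B))$ of degree $0$ such that
\begin{equation}\label{mc}
d\omega+\omega^2=0,\qquad dH=H\sigma(\omega)-\omega H .
\end{equation}
Modulo $L_+$ they satisfy $\omega\equiv E-\theta Z$ and $H\equiv1-(E-\theta Z)'$.
\end{proposition}

\begin{proof}
Put $\omega=E-\theta P(Z)/k$.
The first equation follows from (\ref{resolution}).
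The coefficient of $u^{w-1}$ in $Z^{s+1}$ has weight $w+s$.
The number $\binom k{s+1}/k=\binom{k-1}s/(s+1)$ has valuation at least $-\lambda(s)$,
because $v(s+1)\leq s/(p-1)$.
So $\omega\in L$ and $\omega\equiv E-\theta Z$.

Say that $G$ \emph{joins} $\omega_1$ to $\omega_2$ if $dG=G\omega_2-\omega_1G$.
Extend the prime to an odd $S$-linear operator. Then (\ref{prime}) gives
\[
d(\omega')=\omega-\psi(\omega)+\omega'\psi(\omega)-\omega\omega'.
\]
So $1-\omega'$ joins $\omega$ to $\psi(\omega)$.
It suffices to find $G\in1+L_+(B)$ joining $\psi(\omega)$ to $\sigma(\omega)$,
for then $H=(1-\omega')G$ has the required properties.

In $L(D)$ we have
\[
\pi\omega=d(\theta\epsilon)/k,\qquad \pi\psi(\omega)=h\,\pi\omega,\qquad \pi\sigma(\omega)=T\,\pi\omega .
\]
Since $\theta\epsilon$ annihilates $\pi\omega$ on both sides,
the element $1+\theta\epsilon(T-h)/k$ joins $h\,\pi\omega$ to $T\,\pi\omega$.
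It lies in $1+L_+(D)$, because $T-h$ is a multiple of $P(z)$.

Let $G\in1+L_+(B)$ be any lift of this element.
Since $\psi(\omega)\equiv\sigma(\omega)$ modulo $L_+$, the error
\[
Y=dG+\psi(\omega)G-G\sigma(\omega)
\]
lies in $L_+(\nn)$.
It satisfies $dY=-\psi(\omega)Y-Y\sigma(\omega)$.
Hence its first nonzero component is a cycle of the complex
$u^wW^{w+1}\nn\oplus\theta u^{w-1}I^w_+\nn$.

This complex is acyclic.
Indeed $W^{w+1}\nn$ is acyclic by Proposition~\ref{lift}.
The partial sums defining $I^w_+\nn$ form a finite filtration,
whose first term is isomorphic to $W^{w+1}\nn$
and whose nonzero later quotients have the form $W^{w+s}\nn/pW^{w+s}\nn$.
All of these are acyclic.

So we can change the $w$-th component of $G$ to remove that of $Y$.
Induction on $w$ completes the proof.
\end{proof}

\section{The key change of rings.}

\subsection{Gaussian divided powers.}

Put
\[
\gamma_w=\frac{u^w}{(T-1)(T^2-1)\cdots(T^w-1)},\qquad \CO=\bigoplus_{w\geq0}\Lambda\gamma_w .
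\]
The Gaussian binomial coefficients are integers, so $\CO$ is a subring of $\QQ[u]$.
We have
\begin{equation}\label{gamma}
\sigma(\gamma_w)-\gamma_w=(T^w-1)\gamma_w=u\gamma_{w-1}.
\end{equation}
By Fermat's little theorem,
\begin{equation}\label{fermat}
p^{-\lambda(s)}u^w\in\CO\qquad\text{for }s\leq w .
\end{equation}

Form the algebra $\widehat S=S\oplus S\phi$.
Here $\phi$ has degree $-1$ and weight $0$, with $\phi^2=0$ and $\phi s=(-1)^{|s|}\sigma(s)\phi$.
Its differential is $\hat d=d+[\phi,-]$, where $d\phi=0$. Explicitly,
\[
\hat ds=ds+(-1)^{|s|}(\sigma s-s)\phi,\qquad \hat d(s\phi)=(ds)\phi .
\]
By (\ref{gamma}) the following are differential subalgebras of $\widehat S$:
\begin{align*}
U&=\Lambda[u]\oplus\Lambda[u]\,\theta u\oplus\Lambda[u]\,u\phi\oplus\Lambda[u]\,\theta\phi,\\
\Psi&=\CO\oplus\CO\,\theta u\oplus\CO\,u\phi\oplus\CO\,\theta\phi .
\end{align*}
Let $J\subset\Psi$ be the sum of $u\CO$ and the last three summands.
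It is a differential ideal, and $\Psi/J=\CO/u\CO$.

Map $\omega$ and $H$ to $S\hot A$ and put
\[
\tau=\omega+(H-1)\phi\in\widehat S\hot A .
\]

\begin{proposition}\label{integral}
We have $\hat d\tau+\tau^2=0$ and $\tau\in J\hot A$.
The leading part $\tau_0$ of $\tau$ for the weight filtration
identifies $\gr A$ with the cobar construction dual to $U$.
\end{proposition}

\begin{proof}
The element $\hat d\tau+\tau^2$ equals $d(\omega+H\phi)+(\omega+H\phi)^2$,
which vanishes by (\ref{mc}).

Since $z_1=0$ in $A$, the coefficient of $\theta$ in $\tau$ is zero.
So $\tau$ involves only the monomials of positive weight in $U$.
Their coefficients are as follows.
\[
\begin{array}{c|c|c|c}
\text{monomial}&\text{coefficient lies in}&\text{its degree}&\text{its leading term}\\ \hline
u^w&W^w&2w-1&\epsilon_w\\
u^w\phi&W^w&2w&\pm\epsilon_w'\\
\theta u^{w-1}\ (w\geq2)&I^w&2w-2&\pm z_w\\
\theta u^{w-1}\phi&I^w&2w-1&\pm z_w'
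\end{array}
\]
The first two rows contribute to $J\hot A$.
By Proposition~\ref{model}, a term of weight $w+s$ has $s\leq w-2$ in the third row
and $s\leq w-1$ in the fourth.
By (\ref{fermat}) these rows contribute to $\CO\theta u\hot A$ and to $\CO\theta\phi\hot A$.

The leading terms are the free generators of $\gr A$.
The equation $\hat d\tau_0+\tau_0^2=0$ holds in $U\hot\gr A$.
It expresses their boundaries through the differential and the product of $U$,
and this is the definition of the cobar construction.
\end{proof}

Let $A^*$ be the graded dual of $A$.

\begin{proposition}\label{change}
$A^*$ is quasi-isomorphic to the derived tensor product $\Lambda\otimes^{\mathbf L}_\Psi\CO/u\CO$.
\end{proposition}

\begin{proof}
View $A^*$ as a right $A$-module.
Form the twisted tensor product $V=\Psi\otimes_\tau A^*$ in the sense of Brown \cite{brown},
with differential $y\mapsto dy-(-1)^{|y|}y\tau$.
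For degree reasons only finitely many terms of $\tau$ act on a given $y$.
So $V$ is a differential left $\Psi$-module, and $\Lambda\otimes_\Psi V=A^*$.
The weight defines an increasing filtration of $A^*$ by complexes of finite rank,
and the coefficients of $\tau$ lower it strictly.
Hence $V$ is semifree over $\Psi$.

Since $\tau\in J\hot A$, the formula $s\otimes\alpha\mapsto\alpha(1)s$
defines a map of differential modules $V\to\Psi/J$.
It remains to show that this is a quasi-isomorphism.

Filter $V$ by total weight.
By Proposition~\ref{integral} the associated graded complex
is the bar construction $\mathrm{Bar}(\Psi,U,\Lambda)$.
In each weight this is a finite double complex.
Forget the internal differentials for a moment.
Then $U$ is free as a left $\Lambda[u]$-module,
and $\Psi=\CO\otimes_{\Lambda[u]}U$ as a right $U$-module.
Therefore the homology of the bar differential is
\[
\Tor^U(\Psi,\Lambda)=\Tor^{\Lambda[u]}(\CO,\Lambda).
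\]
Since $u$ is not a zero divisor in $\CO$,
this is $\CO/u\CO$, concentrated in bar degree zero.
So $V\to\Psi/J$ is a quasi-isomorphism on the associated graded complexes,
and hence is a quasi-isomorphism.
\end{proof}

\subsection{A small complex.}

From here on we use cohomological degrees, so that $\gamma_w$ has degree $2w$.
For $i=1,2$ consider the commutative differential algebra
\[
K_i=\CO\oplus\eta\,u^i\CO,\qquad \deg\eta=-1,\quad\eta^2=0,\quad d\eta=1 .
\]
It is the Koszul resolution of $\CO/u^i\CO$, and $K_2\subset K_1$.
Let $\overline K_2$ be the part of $K_2$ of positive weight.
Let $\Sigma$ lower the degree by one.
Write the differential of
\[
\mathrm{Bar}(\Lambda,K_2,K_1)=\bigoplus_{i\geq0}(\Sigma\overline K_2)^{\otimes i}\otimes K_1
\]
as $d_0+d_1$, where $d_0$ is the internal differential and $d_1$ comes from the products.

\begin{theorem}\label{small}
The dual of $\CA\otimes\Lambda$ is quasi-isomorphic to the complex
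\[
\mathbf B=\Bigl(\,\bigoplus_{i\geq0}(\Sigma\overline K_2)^{\otimes i}\otimes K_1,\ \ d_0+k\,d_1\Bigr).
\]
\end{theorem}

\begin{proof}
For $a\in\CO$ of positive weight, put $\vartheta a=\theta a/u\in S$ and $\langle a\rangle=\hat d(\vartheta a)$.
By (\ref{gamma}),
\[
\langle\gamma_w\rangle=k\gamma_w-\theta\gamma_{w-1}\phi\in\Psi .
\]
Since $\theta^2=0$, we have
\[
\vartheta a\cdot\vartheta b=0,\qquad
\vartheta a\cdot\langle b\rangle=\langle b\rangle\cdot\vartheta a=k\,\vartheta(ab).
\]
Applying $\hat d$ to the last identity gives $\langle a\rangle\langle b\rangle=k\langle ab\rangle$.
So $1$, the elements $\langle a\rangle$ and $\vartheta(u^2\CO)=\CO\theta u$
span a differential subalgebra $\Psi_0$ of $\Psi$.
The quotient $\Psi/\Psi_0$ has as a basis the elements $\gamma_w$ and
$u\gamma_{w-1}\phi=\hat d\gamma_w$ with $w\geq1$.
It is therefore acyclic.

The assignments $\langle a\rangle\mapsto ka$ and $\vartheta a\mapsto k\eta a$
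identify $\Psi_0$ with the subalgebra $\Lambda\oplus k\overline K_2$ of $K_2$.
This identification is compatible with the actions on $\CO/u\CO$.
By Propositions~\ref{model} and~\ref{change}, the complex we want is quasi-isomorphic to
$\mathrm{Bar}(\Lambda,\Lambda\oplus k\overline K_2,K_1)$.
Dividing each bar entry by $k$ turns this into $\mathbf B$.
\end{proof}

\section{The homology of the small complex.}

Put $\alpha_w=v(T^w-1)$, so that $\alpha_0=\infty$.
In this section $o_j$ is the order of the integer $T$ modulo $p^j$ for every $j\geq1$.
Thus $\alpha_w\geq j$ if and only if $o_j$ divides $w$.
We also let $f$ stand for $\alpha_1$.
This agrees with $v(m)$ when $e>0$,
and for $e=0$ the series (\ref{high}) do not depend on $f$.

Always $\alpha_w\geq f$. Since $o_{f+1}\geq2$,
\begin{equation}\label{consec}
\text{at least one of $\alpha_w$ and $\alpha_{w-1}$ equals $f$.}
\end{equation}

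\subsection{The first $e$ pages.}

\begin{proposition}\label{first}
$\Pi_j=F_j$ for $1\leq j\leq e$.
\end{proposition}

\begin{proof}
Modulo $p^j$ the differential of $\mathbf B$ is $d_0$. Hence
\[
\Pi_j=\frac{\beta_j(K_1)}{1-\beta_j(\Sigma\overline K_2)} .
\]
In weight $w\geq1$ the complex $K_1$ is $T^w-1\colon\Lambda\to\Lambda$, in degrees $2w-1$ and $2w$. So
\[
\beta_j(K_1)=1+(1+t)\sum_{w\geq1,\ o_j\mid w}t^{2w-1}=\frac{1+t^{2o_j-1}}{1-t^{2o_j}} .
\]
In weight $1$ the complex $\Sigma\overline K_2$ is $\Lambda$, in degree $1$.
In weight $w\geq2$ it is $(T^w-1)(T^{w-1}-1)\colon\Lambda\to\Lambda$, in degrees $2w-2$ and $2w-1$.
So
\[
\beta_j(\Sigma\overline K_2)=t+(1+t)\sum_{w\geq2,\ \alpha_w+\alpha_{w-1}\geq j}t^{2w-2}.
\]
If $j\leq2f$, every $w\geq2$ occurs in this sum.
If $j>2f$, then by (\ref{consec}) the sum runs over the $w\geq2$ with $w\equiv0$ or $1$ modulo $o_{j-f}$,
and $o_{j-f}\geq2$.
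In both cases the result is $G_j$.
\end{proof}

\subsection{Dividing the differential by $k$.}

For a complex $C$ of free $\Lambda$-modules let $C^\dagger=\{c\in C: dc\in kC\}$, with differential $d/k$.
This is the d\'ecalage construction; compare \cite[\S6]{bms}.
It turns the elementary complex $p^r\colon\Lambda\to\Lambda$ into an acyclic one if $r\leq e$,
and into $p^{r-e}\colon\Lambda\to\Lambda$ otherwise.
Hence
\[
\beta_j(C^\dagger)=\beta_{j+e}(C).
\]
The inclusion $C_1^\dagger\otimes C_2^\dagger\to(C_1\otimes C_2)^\dagger$ is a quasi-isomorphism.
It suffices to check this for elementary complexes.
If one of them has $r\leq e$, both sides are acyclic.
Otherwise the two sides are equal.

For $i=1,2$ put
\[
\Phi_i=\CO/(u^i\CO:k),\qquad (u^i\CO:k)=\{a\in\CO: ka\in u^i\CO\}.
\]

\begin{proposition}\label{dagger}
$\Pi_{e+j}=\beta_j(\Lambda\otimes^{\mathbf L}_{\Phi_2}\Phi_1)$ for $j\geq1$.
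Here the part of $\Tor_r$ of weight $w$ has degree $2w-r$.
\end{proposition}

\begin{proof}
An element of $\mathbf B$ lies in $\mathbf B^\dagger$ exactly when its image under $d_0$ is divisible by $k$.
The differential of $\mathbf B^\dagger$ is $d_0/k+d_1$.
So $\mathbf B^\dagger$ contains $\mathrm{Bar}(\Lambda,K_2^\dagger,K_1^\dagger)$ as a subcomplex.
Filtering by bar length and using the statement on tensor products
shows that this inclusion is a quasi-isomorphism.
Finally the projections $K_i^\dagger\to\Phi_i$ are compatible quasi-isomorphisms of algebras.
\end{proof}

\subsection{Two complete intersections.}

For $s\geq0$ put $\CO_s=\CO/(u\CO:p^s)$, so that $\Phi_1=\CO_e$.
In weight $w$ the rings $\CO_s$ and $\Phi_2$ are
\[
\Lambda/p^{\max(0,\,\alpha_w-s)}\qquad\text{and}\qquad\Lambda/p^{\max(0,\,\alpha_w+\alpha_{w-1}-e)} .
\]
Both are $\Lambda$ in weight $0$, and $\Phi_2$ is also $\Lambda$ in weight $1$.

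\begin{proposition}\label{phi}
If $2f>e$, then $\Phi_2=\CO/(p^{2f-e}\gamma_1^2)$.
If $2f\leq e$, then $\Phi_2\cong\CO_{e-f}[y]/(y^2)$, where $y$ corresponds to $\gamma_1$.
\end{proposition}

\begin{proof}
We have $u^2=(T-1)^2\gamma_1^2$.
This gives the first statement, since $\CO$ is torsion free.
If $2f\leq e$, it shows that $\gamma_1^2=0$ in $\Phi_2$.

In that case put $c=o_{e-f+1}\geq2$.
By (\ref{consec}) the ring $\Phi_2$ lives in the weights congruent to $0$ or $1$ modulo $c$.
If $c$ divides $w$, then $\alpha_{w+1}=f$, and also $\alpha_{w-1}=f$ if $w>0$.
So the weights divisible by $c$ form a subring equal to $\CO_{e-f}$,
and the parts of weights $w$ and $w+1$ are isomorphic cyclic modules.
Multiplication by $\gamma_1$ is an isomorphism between them,
because $\gamma_1\gamma_w=\frac{T^{w+1}-1}{T-1}\gamma_{w+1}$ and the coefficient is a unit.
\end{proof}

Assume now that $f\geq1$, and put $a_l=\alpha_{p^l}$.
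Then $\alpha_w=a_{v(w)}$ and $a_0=f$.
The differences $a_l-a_{l-1}$ are positive.
They equal $1$, except when $p=2$, $f=1$ and $l=1$.
For $l\geq1$ we have $o_j=p^l$ if and only if $a_{l-1}<j\leq a_l$.

The denominator of $\gamma_w$ has valuation
$a_0w+\sum_{l\geq1}(a_l-a_{l-1})\lfloor w/p^l\rfloor$.
Therefore $\gamma_w\gamma_{w'}$ is a multiple of $\gamma_{w+w'}$,
and the valuation of the factor is the sum of the numbers $a_l-a_{l-1}$
over the digits $l$ which receive a carry when $w$ and $w'$ are added in base $p$.
In particular, if $y_l=\gamma_{p^l}$, then the monomials in the $y_l$ with all exponents below $p$ form a basis of $\CO$.
It follows that
\begin{equation}\label{presentation}
\CO=\Lambda[y_0,y_1,\dots]/(r_1,r_2,\dots),\qquad r_l=y_{l-1}^p-c_ly_l,
\end{equation}
with constants $c_l$ of valuation $a_l-a_{l-1}$.
In the same way, the subring of weights divisible by $p^i$
has generators $y_i,y_{i+1},\dots$ and relations $r_{i+1},r_{i+2},\dots$.

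\begin{proposition}\label{os}
Let $i$ be the least index with $a_i>s$. Then
\[
\CO_s=\Lambda[y_0,y_1,\dots]/(y_0,\dots,y_{i-1},\ p^{a_i-s}y_i,\ r_{i+1},r_{i+2},\dots).
\]
For $l\geq1$, the coefficient of $y_l$ in the relation of weight $p^l$ has valuation
$\#\{j>s: o_j=p^l\}$.
\end{proposition}

\begin{proof}
The ring $\CO_s$ vanishes in weights not divisible by $p^i$.
So it is a quotient of the subring just described.
If $p^i$ divides $w>0$, then by the carry rule $y_i\gamma_{w-p^i}$ is $p^{\alpha_w-a_i}\gamma_w$ times a unit.
Dividing the subring by $p^{a_i-s}y_i$ therefore leaves $\Lambda/p^{\alpha_w-s}$ in weight $w$, as required.
The valuations in question are $0$ for $l<i$, then $a_i-s$ for $l=i$, and $a_l-a_{l-1}$ for $l>i$.
In each case this is the stated count.
\end{proof}

\subsection{The remaining pages.}

We use Tate's resolution \cite[Theorem 4]{tate}.
Let $(q_i)$ and $(s_l)$ be finite regular sequences in a commutative noetherian ring $R$,
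with $q_i=\sum_lb_{il}s_l$.
Then $R/(s)$ has the following free resolution over $R/(q)$.
Take the exterior algebra on generators $\bar s_l$ of homological degree $1$,
tensored with the divided power algebra on generators $\bar q_i$ of homological degree $2$.
The differential is $d\bar s_l=s_l$ and $d\bar q_i=\sum_lb_{il}\bar s_l$.

\begin{proposition}\label{last}
$\Pi_j=F_j$ for $j>e$.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{dagger}.
If $f=0$, then $\Phi_2=\Phi_1[y]/(y^2)$ by Proposition~\ref{phi}.
The periodic resolution of $\Phi_1$ gives one copy of $\Lambda$ in each degree, with zero differential.
This agrees with (\ref{high}).

Let $f\geq1$.
By Proposition~\ref{os} the ring $\Phi_1$ is the quotient of $\Lambda[y_0,y_1,\dots]$
by relations $s_l$ of weight $p^l$, for $l\geq0$.
The linear part of $s_l$ is a nonzero multiple of $y_l$.
For $l\geq1$ its coefficient has valuation $\#\{j>e:o_j=p^l\}$.

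The ring $\Phi_2$ is the quotient by the relation $q_0=p^{\max(0,2f-e)}y_0^2$
and by relations $q_l$ of weight $p^l$, for $l\geq1$.
If $2f\leq e$, the $q_l$ are the relations of $\CO_{e-f}$ other than $y_0$.
If $2f>e$, they are the $r_l$ of (\ref{presentation}).
In both cases the linear part of $q_l$ is a multiple of $y_l$
with coefficient of valuation $\#\{j>e-f:o_j=p^l\}$.
For the second case, note that $o_j>1$ implies $j>f>e-f$.

To compute $\Tor$ in a bounded range of weights,
we may keep only the variables and relations with index at most $l_0$, for a large $l_0$.
Each of the two lists then consists of $l_0+1$ homogeneous elements
of the ring $\Lambda[y_0,\dots,y_{l_0}]$, which has dimension $l_0+2$.
In each quotient, $y_0,\dots,y_{l_0-1}$ are nilpotent modulo $p$,
and all the variables are nilpotent after inverting $p$.
So both quotients have dimension one, and both lists are regular sequences.

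Now tensor Tate's resolution with $\Lambda$.
This gives $d\bar s_l=0$ and replaces each $b_{il}$ by its constant term.
Comparing linear parts in $q_i=\sum_l b_{il}s_l$ shows that
\[
d\bar q_0=0,\qquad d\bar q_l=b_l\bar s_l\quad(l\geq1),\qquad
v(b_l)=\#\{j:\ e-f<j\leq e,\ o_j=p^l\}.
\]
This valuation is $0$ or $1$.
Indeed $o_j=p^l$ holds for a single $j$ unless $f=1$,
and for $f=1$ the interval $e-f<j\leq e$ contains a single $j$.

The complex is thus a tensor product of the following factors.
\begin{itemize}
\item
The factor on $\bar s_0$ and $\bar q_0$, of degrees $1$ and $2$, has zero differential.
All its series equal $(1+t)/(1-t^2)=1/(1-t)$.
\item
For $l\geq1$ there is a factor on $\bar s_l$ and $\bar q_l$, of degrees $2p^l-1$ and $2p^l-2$.
Its differential on divided powers is $d\bar q_l^{(i)}=b_l\bar s_l\bar q_l^{(i-1)}$.
If $v(b_l)=0$, all its series equal $1$.
If $v(b_l)=1$, then $\beta_1=(1+t^{2p^l-1})/(1-t^{2p^l-2})$, and $\beta_j=1$ for $j\geq2$.
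\end{itemize}
Since $o_j>1$ exactly when $j>f$, the product of these series is (\ref{high}).
\end{proof}

\section{Rack and quandle homology.}

\subsection{The proof of Theorem~\ref{main}.}

By Propositions~\ref{first} and~\ref{last} we have $\Pi_j=F_j$ for all $j$.
Proposition~\ref{orbits} now gives the formula for $\beta_j^Q$.

For the rack complex we use two published results, valid for any quandle.
The first is the splitting $C^R\cong C^Q\oplus C^D$ of \cite{ln}.
The second is \cite[Theorem 7.1]{pp}.
In our grading it says that $C^D$ is isomorphic to $C^R\otimes C^Q_{>0}$ with all degrees raised by one.
Together they give
\[
\beta_j^R=\beta_j^Q+t\,\beta_j^R(\beta_j^Q-1).
\]
Solving for $\beta_j^R$ completes the proof.\qed

\begin{corollary}\label{exponent}
The least positive integer annihilating the torsion of $H^Q_i(X)$ for all $i$ is the number (\ref{expo}).
The same holds for rack homology.
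\end{corollary}

\begin{proof}
Each of $\beta_j^Q$ and $\beta_j^R$ determines $F_j$.
So torsion of order $p^j$ occurs if and only if $F_j\neq1/(1-t)$.
This inequality holds for $1\leq j\leq e$, as one sees by comparing coefficients in (\ref{low}).
It holds for $j=e+1$ if and only if $0<f<e$.
It fails for all larger $j$.
\end{proof}

\subsection{Dihedral quandles of even order.}

For $X=R_{2k}$ we have $m=2$, and so $\beta_j^Q=1+2tF_j$.
For odd $p$ we have $f=0$ and $o_j=2$.
For $p=2$ we have $f=1$, $o_1=1$, and $o_j=2$ for $2\leq j\leq e$.
Substituting these values in (\ref{count}) gives the following.

\begin{corollary}\label{dihedral}
For $i\geq1$ the group $H^Q_i(R_{2k})$ has rank $2$.
Put $\Delta=1-t-t^2-t^3-2t^4$.
Its cyclic summands of prime power order, and the generating series of their multiplicities,
are as follows, where $e=v_p(k)$.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{l|l|l}
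\text{case}&\text{summand}&\text{series}\\ \hline
p\text{ odd},\ e\geq1&\ZZ/p^e&2t^3(1+t)\big/\bigl((1-t)\Delta\bigr)\\
p=2,\ e=1&\ZZ/2&2t^2\big/\bigl((1-t^2)(1-2t)\bigr)\\
p=2,\ e\geq2&\ZZ/2&2t^2/\Delta\\
&\ZZ/2^e&4t^4(1-t+t^2)\big/\bigl((1-t)^2\Delta\bigr)\\
&\ZZ/2^{e+1}&2t^3\big/\bigl((1-t)(1-t^2)\bigr)
\end{array}
\]
\end{corollary}

By Corollary~\ref{exponent}, the second half of the conjecture of \cite{np} is true.
The first half is true when $4$ does not divide $k$.
It fails for the other values of $k$ that it covers, the first being $k=12$,
and for these the exponent is $2k$.

\begin{remark}
Corollary~\ref{dihedral} gives
\[
H^Q_4(R_8)=\ZZ^2\oplus(\ZZ/2)^4\oplus(\ZZ/4)^4\oplus(\ZZ/8)^2,
\]
in agreement with the calculation reported in \cite{np}.
It also gives
\[
H^Q_3(R_8)=\ZZ^2\oplus(\ZZ/2)^2\oplus(\ZZ/8)^2 .
\]
The values of $H_3^Q(R_8)$ and $H_3^Q(R_{16})$ printed in the arXiv version of \cite{np}
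differ from ours in that they lack the summand $(\ZZ/2)^2$.
\end{remark}

\begin{remark}
The largest cyclic summands can appear late.
For the connected quandle $Alex(\ZZ/9,2)$ we have $o_1=2$ and $o_2=6$,
and the first summand $\ZZ/9$ is in $H^Q_{11}$.
For $Alex(\ZZ/27,4)$ we have $m=3$ and $k=9$,
and the first summands $\ZZ/27$ are in $H^Q_5$.
\end{remark}

\end{document}
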